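\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\lessapprox}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\bp}{\bar\varphi}

\title{Finite-time blow-up in a forager-exploiter model\\ with slowly diffusing nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Neumann problem for the taxis cascade
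\[
\left\{\begin{aligned}
u_t&=\Delta u-\chi_1\nabla\cdot(u\nabla w)+f(u),\\
v_t&=\Delta v-\chi_2\nabla\cdot(v\nabla u)+g(v),\\
w_t&=d\Delta w-\lambda(u+v)w-\mu w+r(x,t)
\end{aligned}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^n$, $n\ge3$. The kinetic terms may vanish or be of logistic type. For every $d\in(0,1)$ and all $\chi_1,\chi_2,\lambda>0$ we construct smooth solutions for which $u$ and $v$ blow up in finite time at a prescribed point. The supply $r$ is part of the construction. It is positive, remains $C^\infty$ across the blow-up time, and can be taken arbitrarily close to any positive constant in any $C^k$ norm. The initial masses of both populations and the maximum of the initial nutrient density can be arbitrarily small. We also determine the blow-up rates and the final profiles of these solutions.
\end{abstract}

\section{Introduction}

In mixed flocks of seabirds some individuals locate prey on their own, while others follow the successful searchers. Tania, Vanderlei, Heath and Edelstein-Keshet \cite{Tania} described this by two taxis mechanisms in series. Foragers, with density $u$, climb the gradient of a nutrient density $w$. Exploiters, with density $v$, climb the gradient of $u$. Both groups consume the nutrient. Allowing for birth and death, one arrives at
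\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t=\Delta u-\chi_1\nabla\cdot(u\nabla w)+f(u),&&x\in\Omega,\ t>0,\\
&v_t=\Delta v-\chi_2\nabla\cdot(v\nabla u)+g(v),&&x\in\Omega,\ t>0,\\
&w_t=d\Delta w-\lambda(u+v)w-\mu w+r(x,t),&&x\in\Omega,\ t>0,\\
&\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&&x\in\partial\Omega,\ t>0,\\
&(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
The supply $r\ge0$ is usually assumed to be bounded and of class $C^1$ (see \cite{Black,Wang}). We consider kinetic terms
\begin{equation}\label{fg}
f(u)=f_1u-f_2u^\alpha,\qquad g(v)=g_1v-g_2v^\beta,\qquad f_1,f_2,g_1,g_2\ge0,\quad\alpha,\beta>1,
\end{equation}
so that the original model $f\equiv g\equiv0$ is included.

With only one population, taxis towards a consumed signal is harmless. The system $u_t=\Delta u-\nabla\cdot(u\nabla w)$, $w_t=\Delta w-uw$ has an energy functional which yields global classical solutions in the plane \cite{TW12}. Shi, Wang and Yang \cite{SWY} recently proved its global classical solvability for large data in every dimension.

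The second population destroys this energy structure. For $f\equiv g\equiv0$, Tao and Winkler \cite{TW19} showed that solutions are global and bounded if $n=1$, for any $d>0$ and constant $r$. For $n\ge2$, smallness assumptions lead to global generalized solutions \cite{Win} and to global classical solutions \cite{WW}. Boundedness can also be enforced by saturating the taxis \cite{CaoTao}. Large supplies are known to cause Hopf bifurcations \cite{CCJ}.

Black \cite{Black} initiated the study of superlinear degradation in this setting. For $n=2$ and $d=1$ he obtained global generalized solutions if $\alpha>1+\sqrt2$ and $\min\{\alpha,\beta\}>\frac{\alpha+1}{\alpha-1}$, and their eventual smoothness under further conditions. For $d=1$, Wang \cite{Wang} obtained bounded classical solutions if $n=2$, $\alpha\ge2$ and $\beta>2$, or if $n\ge3$ and $\alpha,\beta>\frac n2+1$.

All these results leave open whether there is any singularity to be prevented. No signal is produced in \eqref{sys}, the nutrient is bounded on bounded time intervals, and neither population is attracted by itself. To our knowledge no unbounded solution was known for any choice of the parameters (cf. the account in \cite{CCJ}). We show that the cascade does produce singularities.

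\medskip\noindent\textbf{Main results.} Our only structural assumptions are that $n\ge3$, that the nutrient diffuses more slowly than the populations, and that the degradation of the exploiters is at most quadratic.

\begin{theorem}\label{theo1}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and let $x_0\in\Omega$. Suppose that $0<d<1$, $\chi_1,\chi_2,\lambda>0$, $\mu\ge0$, and that $f,g$ satisfy \eqref{fg} with $\alpha>1$ and $1<\beta\le2$. Then for all $r_0>0$, $k\in\mathbb N$ and $\varepsilon>0$ there are $T>0$ and positive functions $r\in C^\infty(\bom\times[0,\infty))$ and $u_0,v_0,w_0\in C^\infty(\bom)$ with
\[
\|r-r_0\|_{C^k(\bom\times[0,\infty))}\le\varepsilon,\qquad
\|u_0\|_{L^1(\Omega)}+\|v_0\|_{L^1(\Omega)}+\|w_0\|_{L^\infty(\Omega)}\le\varepsilon,
\]
such that \eqref{sys} has a positive classical solution in $\Omega\times(0,T)$ which is smooth in $(\bom\times[0,T])\setminus\{(x_0,T)\}$ and satisfies
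\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty\quad\text{and}\quad\|v(\cdot,t)\|_{L^\infty(\Omega)}\to\infty\qquad\text{as }t\nearrow T.
\]
\end{theorem}

The second result describes the singularity. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{theorem}\label{theo2}
The solution in Theorem \ref{theo1} can be chosen so that $w$ is continuous and positive on $\bom\times[0,T]$, so that as $t\nearrow T$
\[
\frac{u(x_0,t)}{|\log(T-t)|^{9/5}}\to\frac5{9\chi_2},\qquad
\|v(\cdot,t)\|_{L^\infty(\Omega)}\asymp\frac1{(T-t)\,|\log(T-t)|^{1/5}},
\]
and so that as $x\to x_0$
\[
u(x,T)\asymp\big|\log|x-x_0|\big|^{9/5},\qquad v(x,T)\asymp\frac{\big|\log|x-x_0|\big|^{3/5}}{|x-x_0|^2}.
\]
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[i)]
\item For $n\ge3$ and $d<1$ there is thus no large-data global existence theorem for classical solutions under the usual hypotheses on $r$. This remains so if one assumes weak taxis, small $\|w_0\|_{L^\infty(\Omega)}$ and small masses, or arbitrarily strong quadratic damping of both populations, or any power-type damping of the foragers. Since $r$ may be cut off after time $T$, decay of the supply does not help either.
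\item The supply is constructed together with the solution. We do not prove blow-up for exactly constant $r$, and we do not claim that the blow-up is stable or that its logarithmic exponents are universal. The cases $n=2$ and $d\ge1$, and hence the setting of \cite{Black}, are not covered.
\end{enumerate}
\end{remark}

\noindent\textbf{Outline of the approach.} The mechanism is an implosion. Put $s=-\log(T-t)$ and $y=|x-x_0|/\sqrt{T-t}$. The exploiters occupy a shell $y\ge y_0$ around a nearly empty cavity. They consume nutrient in the shell, which pushes foragers inwards, and they follow these foragers. At the centre $u$ grows at some rate $a(s)$, while $w$ decreases at a rate $b(s)/u$. Since foragers diffuse into the cavity faster than the nutrient deficit does,
\[
b/a\asymp\exp\big(-(\tfrac1d-1)\,y_0^2/4\big).
\]
If $y_0$ grows slowly, $\log u$ can therefore diverge while the total loss of nutrient stays finite.

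Section \ref{s2} rewrites \eqref{sys} as a first-order system in $y$, and Section \ref{s3} constructs an approximate solution. Its error is only a negative power of $s$, whereas a smooth supply can absorb only errors smaller than every power of $e^{-s}$. We do not close this gap by a stability argument. Instead we solve in the radial direction, for complex $s$. The fixed point map of Section \ref{s4} loses one $s$-derivative, but its Volterra structure keeps it contractive however large the constant in Cauchy's estimate is. In Section \ref{s5} this allows us to iterate it many more than $s$ times. Section \ref{s6} continues the result to $t=T$ by Taylor polynomials of high degree, and Section \ref{s7} moves all remaining defects into $r$.

Several ingredients are borrowed. Gaining exponential accuracy by a long finite iteration on shrinking complex domains goes back to Neishtadt \cite{Nei}. Prescribing values at the centre and solving sideways is the flatness method of control theory \cite{LMR}. The weighted norms in Section \ref{s6} are Nagumo's \cite{Nag}. The logarithmic widening of the cavity is suggested by Petrovsky's regularity test \cite{Pet}. Absorbing the error of a singular ansatz into a regular force is a strategy used for the Euler equations by C\'ordoba and Mart\'inez-Zoroa \cite{CM}.

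\section{A first-order system in self-similar coordinates}\label{s2}

We take $x_0=0$, multiply $u,v,w,r$ by $\chi_2,\lambda,\chi_1,\chi_1$, respectively, and rename the constants. The system with constant supply $r_0$ then amounts to the vanishing of the \emph{defects}
\begin{align*}
\cE_u&:=u_t-\Delta u+\nabla\cdot(u\nabla w)-f(u),\qquad
\cE_v:=v_t-\Delta v+\nabla\cdot(v\nabla u)-g(v),\\
\cE_w&:=w_t-d\Delta w+(\lambda u+v+\mu)w-r_0 .
\end{align*}
Fix $w_*>0$ and put $m:=\frac n2-1>0$, $\tau:=T-t=e^{-s}$ and $y:=|x|/\sqrt\tau$. Let
\[
k_\delta(y):=y\int_0^1z^{n-1}e^{(1-z^2)y^2/(4\delta)}\,dz\quad(\delta\in\{d,1\}),\qquad h:=\frac{k_d}{k_1},
\]
and define the following functions of $s$:
\begin{gather*}
a:=s^{4/5},\qquad K:=\tfrac59s^{9/5},\qquad Y:=s^{29/50},\qquad y_0^2:=\frac{8d}{1-d}\log\log s,\\
b:=\frac{d(1-d)a}{h(y_0)-d},\qquad W:=w_*+\int_s^\infty\frac bK .
\end{gather*}
Thus $dK/ds=a$ and $K\,dW/ds=-b$.

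\emph{Conventions.} Throughout, $\sigma$ is a large real number and $\kappa>0$ is a small constant, fixed in Section \ref{s3}. The variable $s$ is complex with $|s-\sigma|<2\kappa\sigma$. The symbols $\lesssim$, $\asymp$ and $O$ involve constants depending only on the parameters above, and $\la$ allows an additional factor $\sigma^{o(1)}$. In estimates, $a,K,Y,y_0$ denote the values at $\sigma$. Hence
\begin{equation}\label{sizes}
\sigma=a^{1.25},\qquad K\asymp a^{2.25},\qquad Y^2=a^{1.45},\qquad e^{y_0^3}=\sigma^{o(1)}.
\end{equation}
As $k_\delta(y)\asymp y^{1-n}e^{y^2/(4\delta)}$ for large $y>0$ and $y_0^2(s)-y_0^2(\sigma)=O(1/\log\sigma)$, we have $|h(y_0)|\asymp\log^2\sigma$. So the integral in $W$ converges and $W=w_*+O(1/\log\sigma)$. This is where $d<1$ is essential.

To fix the points $y_0$ and $Y$ we introduce a coordinate $\xi$, with $y$ odd in $\xi$, by
\[
y^{-2}=(y_0^{-2}-Y^{-2})\,\xi^{-2}+Y^{-2}.
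\]
It ranges over the \emph{cavity} $[0,1]$ and the \emph{exterior} $\Sigma:=\{1+ze^{i\vartheta}:0\le z\le\infty,\ |\vartheta|\le\kappa\}$. Exterior integrals are taken along the rays of $\Sigma$, which lead from $y_0$ to $Y$. On them $y$, $y-y_0$ and $dy$ have argument $O(\kappa)$. The function $\rho(\xi):=|y(\xi,\sigma)|/y_0(\sigma)$ increases along each ray, with $|y|\asymp y_0\rho$ and $|dy/y|\asymp d\rho/\rho$.

We write $D$ for $\partial_s$ at fixed $\xi$, a prime for $\partial_y$ at fixed $s$, and $\dv p:=p'+(n-1)p/y$. Then
\[
\tau\partial_t=D+c\,\partial_y,\qquad c:=\tfrac y2-Dy=\tfrac y2+O(|y|/\sigma),\qquad c'=\tfrac12+O(1/\sigma).
\]
For radial functions put $\varphi:=\log(KW\tau v)$, $p:=u'$, $q:=uw'-u'$ and $J:=u'-\varphi'+c$. We prescribe $u=K$ and $w=W$ at the centre. The defects vanish if
\begin{subequations}\label{fo}
\begin{align}
\varphi'&=p-J+c,\label{fo1}\\
d\dv p&=e^\varphi+cq+(1+d)cp+d\,Du+u\,Dw+R,\label{fo2}\\
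\dv J+J\varphi'&=H,\label{fo3}\\
\dv q&=-Du-cp+\tau f(u),\label{fo4}\\
u&=K+\int_0^yp,\qquad w=W+\int_0^y\frac{p+q}u,\label{fo5}
\end{align}
\end{subequations}
where
\begin{align*}
R&:=\Big(\frac{uw}{KW}-1\Big)e^\varphi+\frac{d\,p(p+q)}u+\tau\big(u(\lambda u+\mu)w-r_0u-df(u)\big),\\
H&:=m-D\varphi+\big(\dv c-\tfrac n2\big)+D\log(KW)+\tau g_1-g_2\tau^{2-\beta}e^{(\beta-1)(\varphi-\log(KW))}.
\end{align*}
Indeed, \eqref{fo3} is $\cE_v=0$ and \eqref{fo4} is $\cE_u=0$. Equation \eqref{fo2} is $u\cE_w=0$ after inserting $u\dv w'=\dv(p+q)-pw'$ and \eqref{fo4}. The terms carrying a positive power of $\tau$ are exponentially small and satisfy all estimates below trivially. Since $\beta\le2$, the last term of $H$ is at most $C|e^\varphi|/K$ up to such an error.

\section{An approximate imploding profile}\label{s3}

The profile has three parts: the shell, the transition layer at $y_0$, and the cavity. We begin with the shell, which is described in the variable $X:=y^2/(4a)$.

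\begin{lemma}\label{shell}
In a sector $|\arg X|<\kappa_0$ there are holomorphic functions $G,\theta$, positive for $X>0$, with
\begin{equation}\label{ode}
XG_X+mG=X\big(1-X(1-\theta)\big),\qquad X(G\theta)_X+(m+1)G\theta=mG,
\end{equation}
such that $|G|\asymp|X|/(1+|X|^2)$, $|1-\theta|\lesssim1/(1+|X|)$, and $XG=C_\infty+O(1/|X|)$ at infinity for some $C_\infty>0$.
\end{lemma}

\begin{proof}
Near $X=0$, the integrated form of \eqref{ode} is a contraction for $(G/X,G\theta/X)$. It gives a holomorphic solution with $G/X\to\frac1{m+1}$ and $\theta\to\frac m{m+2}$. With $\psi:=1-X(1-\theta)$ we have
\begin{equation}\label{ode2}
X\theta_X=m-\theta-\frac{\theta X\psi}G,\qquad\psi_X=m-1-\frac{\theta X}G\psi,\qquad\big(\log(XG\theta)\big)_X=\frac{m(1-\theta)}{X\theta}.
\end{equation}
Let $X>0$. While $\theta\le1$ we have $G\le X/(m+1)$, so that $X\theta_X\le-2$ at a first point with $\theta=1$. Hence $\theta<1$. Since $X^{m+1}G\theta$ increases, the solution is global and positive.

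If $X\ge2$ and $\theta<\min\{\frac12,m\}$, then $\psi\le0$ and $\theta_X>0$. Thus $\theta$, and with it $\theta X/G$, has a positive lower bound. The second equation in \eqref{ode2} now shows that $\psi$ is bounded, that is, $1-\theta=O(1/X)$. The third gives $XG=C_\infty+O(1/X)$.

On bounded sets the solution extends to a thin sector by holomorphic dependence on data. Continue it along a ray from a large $|X|$. As long as $|\log(XG\theta/C_\infty)|\le\frac1{10}$ and $\psi$ stays below a fixed bound, the term $(\theta X/G)\,dX$ has small argument and size $\asymp|X|^2|dX|$. The last two equations in \eqref{ode2} then improve both bounds. So the bounds persist and the asymptotics hold in the sector.
\end{proof}

In terms of $y$, \eqref{ode} reads
\begin{equation}\label{odey}
\dv(2a^2G/y)=a-(1-\theta)y^2/4,\qquad\dv(G\theta y/2)=mG.
\end{equation}
By Cauchy's estimate, in a smaller sector we also have $\arg G=O(|\arg X|)$, and $XG_X/G=-1+O(1/|X|)$ at infinity.

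\begin{lemma}\label{layer}
In a double sector $|\arg(\pm\zeta)|\le\kappa_0$ there are holomorphic functions $\Phi,\Psi$, real on $\R$, with $\Phi_{\zeta\zeta}=e^\Phi-1$ and $\Psi_\zeta+\Psi^2=e^\Phi$. The following are $O(e^{-2|\zeta|/3})$:
\[
\Phi+\tfrac{\zeta^2}2+1,\ \ \Phi_\zeta+\zeta,\ \ \Psi\quad\text{in the left sector},\qquad
\Phi,\ \ \Phi_\zeta,\ \ \Psi-1\quad\text{in the right sector}.
\]
In the right sector, $|\Psi|\asymp1$ and $|\arg\Psi|\le\frac1{10}$.
\end{lemma}

\begin{proof}
Take the negative solution of $\Phi_\zeta=\sqrt{2(e^\Phi-1-\Phi)}$, translated so that $\Phi_\zeta+\zeta\to0$ at $-\infty$. Near $+\infty$ it is a holomorphic function of $e^{-\zeta}$ vanishing at $0$. Near $-\infty$ it solves $\Phi=-\frac{\zeta^2}2-1+\int_{-\infty}^\zeta(\zeta-z)e^{\Phi(z)}dz$, which is a contraction far out in a sector.

Let $\eta$ solve $\eta=1+\int_{-\infty}^\zeta(\zeta-z)e^{\Phi(z)}\eta(z)\,dz$ and put $\Psi:=\eta_\zeta/\eta$. On $\R$ we have $\eta,\eta_\zeta>0$. Since $\eta_{\zeta\zeta}=(1+O(e^{-\zeta}))\eta$ on the right, it follows that $\eta=Ce^\zeta(1+O(e^{-\zeta}))$ there, with $C>0$. It remains to decrease $\kappa_0$.
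\end{proof}

We now fix $\kappa$ so small that every argument of size $O(\kappa)$ below is much smaller than $\kappa_0$ and than $1$. In the cavity we use the solution of the linearized equations without exploiters:
\[
p_c:=\frac{a\,h(y_0)}{h(y_0)-d}\Big(k_1-\frac{k_d}{h(y_0)}\Big),\qquad q_c:=-\frac bdk_d-p_c,\qquad\zeta:=-\Big(2\int_y^{y_0}p_c\Big)^{1/2}.
\]

\begin{lemma}\label{cav}
We have $p_c(y_0)=0$ and
\begin{equation}\label{cavid}
\dv q_c=-a-\tfrac y2p_c,\qquad d\dv p_c=\tfrac y2q_c+(1+d)\tfrac y2p_c+da-b.
\end{equation}
In the cavity, $p_c$ and $-\zeta$ have argument $O(\kappa)$, and
\[
a\xi(1-\xi)\la|p_c|\la a\xi(1-\xi),\qquad a^{1/2}(1-\xi)\la|\zeta|\la a^{1/2}(1-\xi),\qquad|\zeta'/y|+|\zeta''|\la a^{1/2}.
\]
Moreover, $\zeta'(y_0)^2=-p_c'(y_0)$.
\end{lemma}

\begin{proof}
The identities follow from $\dv k_\delta=1+yk_\delta/(2\delta)$. Let $\mathsf m(\omega)$ be the mean of $1-z^2$ for the weight $z^{n-1}e^{\omega(1-z^2)}$ on $(0,1)$. For $\omega\ge0$ it is increasing, with values in $[\mathsf m(0),1]$. Hence, for $y>0$,
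\[
\frac{h'}h=\frac y2\Big(\frac1d\mathsf m\big(\tfrac{y^2}{4d}\big)-\mathsf m\big(\tfrac{y^2}4\big)\Big)\asymp y.
\]
Passing from $\sigma$ to $s$ at fixed $\xi\in[0,1]$ changes $y^2$ by $O(1/\log\sigma)$, and hence changes $k_\delta$, $h$ and $h'$ by factors $1+o(1)$. The claims on $p_c$ follow from $p_c=ak_1(h(y_0)-d)^{-1}\int_y^{y_0}h'$. Those on $\zeta$ follow from Taylor's formula for $\zeta^2/(y-y_0)^2$, since each derivative of $p_c$ is $\la a$.
\end{proof}

We assemble the profile. Put $\bar q:=q_c$ in the cavity. In the exterior put
\[
\bar q:=-\frac{2a^2G(X)}y-Py^{1-n},\qquad\Gamma:=-\frac y2\bar q+b-da,
\]
where $P(s)$ makes $\bar q$ continuous. Since $q_c(y_0)=-(1-d+o(1))\,ak_1(y_0)$, we have $|P|\asymp ay_0^{n-1}k_1(y_0)\la a$ and $\arg P=O(\kappa)$. Lemma \ref{shell} and $|X|\lesssim a^{0.45}$ give, in the exterior,
\begin{equation}\label{Gam}
\begin{gathered}
|\Gamma|\asymp\frac{a^2|X|}{1+|X|^2}+|P||y|^{2-n},\qquad\arg\Gamma=O(\kappa),\qquad|\Gamma-a^2G|\la a,\\
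|y\Gamma'|+|y^2\Gamma''|\lesssim|\Gamma|,\qquad a\lesssim|\Gamma|\lesssim a^2,\qquad|y|^2\lesssim a^{-0.1}|\Gamma|.
\end{gathered}
\end{equation}
In particular $|y^{n-1}\Gamma|$ is \emph{almost increasing} along rays, that is, comparable to an increasing function. The same holds for $|y^{n-2}\Gamma|$ as long as $X$ is bounded.

By \eqref{cavid}, $\Gamma(y_0)=-dp_c'(y_0)$. So $\zeta:=(\Gamma(y_0)/d)^{1/2}(y-y_0)$ continues $\zeta$ to the exterior in a $C^1$ manner. We continue $\Gamma$ to the cavity as $\Gamma(y_0)e^{\gamma_0(y^2-y_0^2)}$, where $\gamma_0=O(y_0^{-2})$ matches the first derivative. Now set
\[
\bp:=\log\Gamma+\Phi(\zeta),\qquad V:=e^{\bp},\qquad\ell:=a^{1/2}e^{-|\zeta|/2},
\]
and
\[
(\bar J,\Lambda):=\begin{cases}\big(0,\ \zeta'\Psi(\zeta)\big)&\text{in the cavity},\\[2pt]
\Big(\dfrac m{y^{n-1}V}\displaystyle\int_{y_0}^yz^{n-1}V\,dz,\ \ (\Gamma/d)^{1/2}\Psi(\zeta)\Big)&\text{in the exterior}.\end{cases}
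\]
Define $\bar p$ by \eqref{fo1} and $\bar u,\bar w$ by \eqref{fo5}. Let $\bar R,\bar H$ be the corresponding values of $R,H$. Let $\cR_p$ and $\cR_q$ be the right-hand side minus the left-hand side in \eqref{fo2} and \eqref{fo4}, respectively, and put $\cR_\Lambda:=V/d-\dv\Lambda-\Lambda^2$. Note that $\int\ell\,(1+|\zeta|)\,|dy|\la1$.

\begin{lemma}\label{base}
Let $|s-\sigma|<\kappa\sigma$.
\begin{enumerate}[a)]
\item In the cavity,
\begin{gather*}
|\bp|+|\bar p|+|\bar q|+|\bar u-K|+K|\bar w-W|\la a,\qquad|V|\la ae^{-|\zeta|^2/3},\qquad(1+|\zeta|)|\Lambda|\la\ell,\\
\int_0^{y_0}|\Lambda||dy|\lesssim1,\qquad\int_0^y\Big|\frac{V(z)}{V(y)}\Big||dz|\la a^{-1/2},\\
|\cR_p|+|\cR_q|\la1+\ell,\qquad|\cR_\Lambda|\la\ell,\qquad|\bar H|\la1.
\end{gather*}
\item In the exterior, $|V|\asymp|\Gamma|\asymp|\Lambda|^2$, $\operatorname{Re}(\Lambda\,dy)\ge\frac12|\Lambda\,dy|$, and
\begin{gather*}
|\bar J|\lesssim|y|,\quad|\bar J-\tfrac{\theta y}2|\la a\Big|\frac y\Gamma\Big|,\quad|\bar p|\la\ell+|y|,\quad|\bar u-K|\la a,\quad K|\bar w-W|\la a^2,\\
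|\cR_p|\la a^{-1/4}|\Gamma|,\quad|\cR_q|\la a^{-1/2}(a+|y|^2),\quad|\cR_\Lambda|\la a^{-1/2}|\Gamma|,\quad|\bar H-m|\la a^{-1/4}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The profile is holomorphic for $|s-\sigma|<2\kappa\sigma$, so applying $D$ to it gains a factor $1/\sigma$.

a) The first line and the bound for $\int|\Lambda|$ follow from Lemmas \ref{layer} and \ref{cav}. For $z$ preceding $y$ we have
\[
|V(z)/V(y)|\lesssim\exp\Big(-\operatorname{Re}\int_z^yp_c\Big)\le\exp\big(-a^{1-o(1)}(\xi(y)-\xi(z))^2\big),
\]
which gives the second integral bound. Next, $\Phi_\zeta\zeta'=p_c+(\Phi_\zeta+\zeta)\zeta'$ and $(\Phi_\zeta+\zeta)_\zeta=e^\Phi$, while $|d\zeta'^2-\Gamma|\la a^{1/2}|\zeta|$. Therefore
\[
|\bar p-p_c|+|d\dv\bar p-V-d\dv p_c|\la1+\ell.
\]
Also $|D\bar u-a|+|\bar uD\bar w+b|+|\bar R|+|D\bp|\la1$. Now \eqref{cavid} gives the bounds for $\cR_p$ and $\cR_q$, and the bound for $\bar H$ is immediate. Finally, $\dv\Lambda+\Lambda^2=e^\Phi\zeta'^2+\Psi\dv\zeta'$ gives the bound for $\cR_\Lambda$.

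b) The first claims follow from Lemma \ref{layer} and \eqref{Gam}, and $|\bar J|\lesssim|y-y_0|$ because $|y^{n-1}V|$ is almost increasing. Subtracting the second identity of \eqref{odey}, multiplied by $a^2$, from $\dv(V\bar J)=mV$ and using $|V-a^2G|\la a$ gives the second bound on $\bar J$. Consequently
\[
\big|\bar p+(1-\theta)\tfrac y2\big|\la\ell+|y|^{-1}+a|y/\Gamma|+|y|/\sigma .
\]
Integration gives the bounds for $\bar u$ and $\bar w$, and then \eqref{odey} gives the bound for $\cR_q$.

The last display also shows $|c\bar p|\la a^{-1/2}|\Gamma|$. From $d\Phi_{\zeta\zeta}\zeta'^2=\Gamma(y_0)(e^\Phi-1)$ and $|\dv\bar J|=|m-\bar J\bp'|\la1$ we get $|d\dv\bar p-(V-\Gamma)|\la1+\ell$. Moreover,
\[
|c\bar q+dD\bar u+\bar uD\bar w+\Gamma|\la\frac{|\Gamma|+a^2}\sigma,\qquad|\bar R|\la\frac{a^2}K|\Gamma|.
\]
By \eqref{sizes} this proves the bound for $\cR_p$. The Riccati equation for $\Psi$ gives $|\cR_\Lambda|\la\ell+|\Lambda/y|$. Finally, $|\bar H-m|\la\sigma^{-1}+a^2/K$.
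\end{proof}

\section{A fixed point problem and its basic estimates}\label{s4}

We write $\varphi=\bp+\hp$, and likewise for $p,J,q,u,w$. The unknown $Z$ consists of $(\hp,B,\hat J,\hat q)$ in the cavity and $(A,B,E,F)$ in the exterior. In the cavity we put $\hat p:=B+\Lambda\hp$ and $\hat u:=\int_0^y\hat p$. In the exterior we put
\begin{gather*}
\hp:=A+E,\qquad\hat p:=B+\Lambda A,\qquad\hat q:=-\frac{\Gamma E}c-c\hp,\qquad\hat J:=(\bar J+yF)e^{-\hp}-\bar J,\\
\hat u:=\hat u(y_0)+\hp-\hp(y_0)+\int_{y_0}^y\hat J .
\end{gather*}
In both regions $w$ is given by \eqref{fo5}. With
\begin{align*}
S_p&:=V(e^{\hp}-1-\hp)+(1+d)c\hat p+dD\hat u+(uDw-\bar uD\bar w)+(R-\bar R)+\cR_p,\\
S_q&:=-D\hat u+\tau(f(u)-f(\bar u))+\cR_q,
\end{align*}
equations \eqref{fo1}, \eqref{fo2} and \eqref{fo4} become
\[
\hp'=\hat p-\hat J,\qquad d\dv\hat p=V\hp+c\hat q+S_p,\qquad\dv\hat q=-c\hat p+S_q .
\]
In the cavity, \eqref{fo} therefore takes the form
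\begin{subequations}\label{C}
\begin{align}
\dv B+\Lambda B&=\cR_\Lambda\hp+\Lambda\hat J+(c\hat q+S_p)/d,&B(0)&=0,\label{C1}\\
\dv\hat q&=-c\hat p+S_q,&\hat q(0)&=0,\label{C2}\\
\dv\hat J+\bp'\hat J&=H-\hat J(\hat p-\hat J),&\hat J(0)&=0,\label{C3}\\
\hp'-\Lambda\hp&=B-\hat J,&\hp(y_0)&=(A+E)(y_0).\label{C4}
\end{align}
\end{subequations}
In the exterior we use $\dv(\hat q+c\hp)=-c\hat J+S_q+\hp\dv c$, and we write \eqref{fo3} as $\dv(e^\varphi J)=e^\varphi H$. With $\Theta:=c^2y/\Gamma$ this gives
\begin{subequations}\label{X}
\begin{align}
\dv B+\Lambda B&=\cR_\Lambda A+\Lambda(\hat J+E')+\big((V-\Gamma)E-c^2\hp+S_p\big)/d,\label{X1}\\
A'-\Lambda A&=B-\hat J-E',\label{X2}\\
E'+\Big(\log\frac{y^{n-1}\Gamma}c\Big)'E-\Theta\Big(F-\frac{\bar J}y(E+A)\Big)&=S_E,\label{X3}\\
F'+\Big(\frac ny+\bp'\Big)F-\frac my(E+A)&=\frac{S_F}y,\label{X4}
\end{align}
\end{subequations}
where
\[
S_E:=\frac{c^2}\Gamma(\hat J-yF+\bar J\hp)-\frac c\Gamma(S_q+\hp\dv c),\qquad S_F:=m(e^{\hp}-1-\hp)+e^{\hp}(H-m).
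\]
In \eqref{X1} and \eqref{X2}, $E'$ stands for the expression obtained by solving \eqref{X3} for $E'$. We impose $A(Y)=0$ and the following conditions at $y_0$, which express the continuity of $p,q,J$ (a minus sign marks cavity values):
\begin{equation}\label{trans}
B=B_-+\Lambda E,\qquad E=-\frac c\Gamma(\hat q_-+c\hp),\qquad F=\frac{\hat J_-e^{\hp}}{y_0}.
\end{equation}

We define $\cT Z$ by solving the linear equations \eqref{C}, \eqref{X1}, \eqref{X2} and \eqref{X3}--\eqref{X4}, in this order. All right-hand sides and boundary values are evaluated at $Z$, except that the new $B$ is used in \eqref{X2}. The new $A$ is used in \eqref{X3}--\eqref{X4}. This definition does not involve $\sigma$. It preserves holomorphy in $s$ and in the interior of $\Sigma$; the integral from $Y$ in \eqref{X2} is independent of the ray by Cauchy's theorem.

Let $\gamma:=\frac1{10}$ and $\varpi(\xi):=e^{-y_0^3(\sigma)(1-\xi)}$. For $N\ge\gamma$ and each $s$ we set
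\begin{align*}
\|Z\|_N:={}&\sup_{[0,1]}\Big(\frac{|B|+|\hat q|}{a^{0.4}\varpi}+a^{0.03}|\hat J|+\frac{|\hp|}{a^{0.02}(1+a^{0.4}(1-\xi))}\Big)\\
&+\sup_\Sigma\rho^{-N}\big(|A|+|B/\Lambda|+|E|+|F|\big)+a^{0.1}\sup_{\Sigma\cap\{\rho\le2\}}|E| .
\end{align*}
Then $\|Z\|_N\le\|Z\|_\gamma\le\sigma^N\|Z\|_N$. We call $Z$ \emph{admissible} on a disc of values of $s$ if it is continuous in each of the two regions, holomorphic as above, and satisfies $\|Z\|_\gamma\le a^{-1/5}$.

From now on it is important that implied constants do not depend on $N$. Terms $o(1)$ and lower bounds for $\sigma$ may depend on it.

\begin{lemma}\label{lin}
Let $N\ge\gamma$, and write $|\cdot|_N$ for the supremum over $\Sigma$ with weight $\rho^{-N}$.
\begin{enumerate}[a)]
\item If $\dv B+\Lambda B=S_1$, then $|B/\Lambda|_N\lesssim|(B/\Lambda)(y_0)|+|S_1/\Gamma|_N$. If $A'-\Lambda A=S_2$ and $A(Y)=0$, then $|A|_N\lesssim|S_2/\Lambda|_N$.
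\item Solutions of \eqref{X3}--\eqref{X4} with given $A,S_E,S_F$ satisfy
\[
|E|_N+|F|_N\lesssim|E(y_0)|+|F(y_0)|+|A|_N+\Big|\frac{S_E}{|y|^{-1}+|\Theta|}\Big|_N+\frac{|S_F|_N}N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Use variation of constants. We have $\operatorname{Re}(\Lambda\,dy)\ge\frac12|\Lambda\,dy|$, and the logarithmic derivatives of $y$, $\Gamma$ and $\rho^N$ are $O((N+1)/|y|)=o(|\Lambda|)$.

b) Since $|\bar J/y|\lesssim1$, the terms containing $A$ can be included in $S_E$ and $S_F$. The equation $F'+(n/y+\bp')F=S/y$ has the integrating factor $y^nV$, and $|y^{n-1}V|$ is almost increasing. So its solutions satisfy
\begin{equation}\label{Fest}
|F(y)|\lesssim|F(y_0)|+|y|^{-1}\int_{y_0}^y|S||dz| .
\end{equation}
The solution with $S=S_F$ and zero initial value is thus $O(\rho^N|S_F|_N/N)$. Subtracting it from $F$ reduces the problem to $S_F=0$. The values at a point depend only on the data on the preceding part of the ray, and $\rho^{N-\gamma}$ increases. So it suffices to treat $N=\gamma$.

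Fix a large $X_1$. For $|X|\le X_1$ the integrating factor $y^{n-1}\Gamma/c$ of \eqref{X3} is almost increasing and $\int|\Theta||dy|\lesssim1$, with constants depending on $X_1$. Together with \eqref{Fest}, Gronwall's lemma gives the claim there.

For $|X|\ge X_1$ we have
\[
\bar J/y=\tfrac12+O(1/X_1),\qquad y\bp'=-2+O(1/X_1),\qquad|y\Theta|\asymp|X|^3,\qquad\arg(\Theta\,dy)=O(\kappa).
\]
Since $2m=n-2$, the function $E_1:=E-2F$ satisfies
\[
E_1'+\frac\Theta2E_1=O\Big(\frac{|\Theta|}{X_1}\Big)(|E_1|+|F|)+S_E,\qquad F'=\frac myE_1+O\Big(\frac1{X_1|y|}\Big)|F|,
\]
with constants independent of $X_1$. Up to the values at $|X|=X_1$ and the contribution of $S_E$, we obtain on this part of the ray
\[
|E_1|_\gamma\lesssim(|E_1|_\gamma+|F|_\gamma)/X_1,\qquad|F|_\gamma\lesssim|E_1|_\gamma+|F|_\gamma/X_1 .
\]
For large $X_1$ the right-hand sides can be absorbed.
\end{proof}

The next lemma is the core of the construction. Its last term shows that any fixed cost $\omega$ of an $s$-derivative is compensated by a large $N$.

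\begin{lemma}\label{lip}
For $|s-\sigma|<\kappa\sigma$ we have $\|\cT0\|_\gamma\la a^{-1/4}$. Let $\omega_0>0$. Let either $N=\gamma$ and $Q_N:=a^{1/2}$, or $N\ge2n$ and $Q_N:=1/N$. Suppose that $Z,\tilde Z$ are admissible on a disc $\mathbb D\subset\{|s-\sigma|<\kappa\sigma\}$ and that $0<\omega\le\omega_0$. Then, at all points of $\mathbb D$ at distance at least $1/\omega$ from $\partial\mathbb D$,
\[
\|\cT Z-\cT\tilde Z\|_N\le\big(o(1)+C\omega Q_N\big)\sup_{\mathbb D}\|Z-\tilde Z\|_N .
\]
Here $C$ is independent of $N$ and $\omega_0$, and $o(1)\to0$ as $\sigma\to\infty$ for fixed $N$ and $\omega_0$.
\end{lemma}

\begin{proof}
We normalize the supremum to $1$ and write $[\,\cdot\,]$ for the difference between the values of a quantity at $Z$ and at $\tilde Z$. By Cauchy's estimate, $D$ costs at most a factor $\omega$.

\emph{Step 1: the cavity.} By Lemma \ref{cav}, $|[\hp]|\la a^{0.02}(1+|\zeta|)$, and by admissibility $|\hp|\la a^{-0.18}(1+|\zeta|)$. Hence
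\[
|\Lambda[\hp]|\la a^{0.02}\ell,\qquad\big|[V(e^{\hp}-1-\hp)]\big|\la a^{0.34}\ell .
\]
Since $\int_0^y\varpi|dy|\lesssim y_0^{-2}\varpi$ and $\varpi\ge\sigma^{-o(1)}$, we get $|[\hat u]|+K|[\hat w]|\lesssim a^{0.4}\varpi$. Also $|[R]|\lesssim1$. The right-hand sides of \eqref{C1} and \eqref{C2} therefore differ by at most
\[
C(y_0+\omega)a^{0.4}\varpi+a^{0.35}\ell\,(1+|\zeta|).
\]
After integration, using $\int|\Lambda||dy|\lesssim1$, the new $B$ and $\hat q$ differ by $o(a^{0.4}\varpi)$.

The right-hand sides of \eqref{C3} differ by $\la a^{0.42}$, the largest term being $D[\hp]$. The integrating factor is $y^{n-1}V$, so by Lemma \ref{base} the new $\hat J$ differ by $\la a^{-0.08}$. By \eqref{C4} the new $\hp$ differ by $\lesssim1+y_0a^{0.4}(1-\xi)$. All these differences are $o(1)$ in the norm.

\emph{Step 2: exterior source terms.} Admissibility and $\rho\lesssim Y$ give $|\hp|+|F|\lesssim a^{-0.12}$. From the definitions and \eqref{Gam},
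\[
|[\hp]|+|[\hat p]/\Lambda|+|[\hat J]/y|+|y[\hat q]/\Gamma|\lesssim\rho^N,\qquad|[\hat u]|\lesssim\big(a^{0.41}+|y|^2/N\big)\rho^N .
\]
As $|\Lambda|\lesssim|\Gamma/y|$, \eqref{fo5} yields
\[
K|[\hat w]|\lesssim a^{0.41}+\int_{y_0}^y|\Gamma|\rho^N\frac{d\rho}\rho\lesssim a^{0.41}+\min\{Q_N|\Gamma|,\,a^2\}\rho^N .
\]
For $N\ge2n$ this uses that $|y^{n-1}\Gamma|$ is almost increasing. For $N=\gamma$ it uses that earlier values of $|\Gamma|$ on the ray are $\la(1+|X|)|\Gamma|$.

Applying the same bounds to $Z$ and $0$ with $N=\gamma$ gives
\begin{equation}\label{adm}
|u-K|\la a+a^{-0.12}|y|^2,\qquad|w-W|\la a^{-1/4},
\end{equation}
and hence $|Dw|\la a^{-1/4}$. In $[S_p]$, the first term is $O(a^{-0.12}|\Gamma|\rho^N)$ and the second is $O(a^{-0.05}|\Gamma|\rho^N)$. The terms $D[\hat u]$, $[\hat u]Dw$ and $[R]$ are $o(|\Gamma|\rho^N)$ by \eqref{sizes} and \eqref{Gam}. This leaves $uD[\hat w]$. For $S_E$ we note that $\hat J-yF+\bar J\hp$ is quadratic in $(\hp,F)$ and that $|c/\Gamma|(a+|y|^2)\lesssim|y|^{-1}+|\Theta|$. Altogether,
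\[
\Big|\frac{[S_p]}\Gamma\Big|_N+\Big|\frac{[S_E]}{|y|^{-1}+|\Theta|}\Big|_N\lesssim o(1)+\omega Q_N,\qquad|[S_F]|_N\lesssim o(1)+\omega .
\]

The remaining terms in \eqref{X1} and \eqref{X2} are small. Indeed, \eqref{Gam} gives $|y|+|y|^{-1}+|\Theta|\lesssim a^{-0.05}|\Lambda|$, so $|[\hat J]|+|[E']|=o(|\Lambda|\rho^N)$. Further, $|\cR_\Lambda|+|c|^2=o(|\Gamma|)$. Finally $(V-\Gamma)[E]=o(|\Gamma|\rho^N)$. For $\rho\le2$ this follows from the last term of the norm, and for $\rho\ge2$ from the decay of $\Phi$.

\emph{Step 3: exterior solutions.} The boundary values \eqref{trans} of $B/\Lambda$, $E$ and $F$ differ by $\la a^{-0.1}$, $a^{-0.6}$ and $a^{-0.03}$, respectively. Lemma \ref{lin}, applied successively to $B$, $A$ and $(E,F)$, bounds the second part of the norm by $o(1)+C\omega Q_N$. For $\rho\le2$ we have $|\Theta|\la a^{-1}$ and $|[S_E]|\la a^{-0.59}$. Integrating \eqref{X3} over this range shows that the new $E$ differ there by $\la a^{-1/2}$. This controls the third part of the norm.

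For $Z=0$ the only sources are $\cR_p$, $\cR_q$ and $\bar H$. The same integrations and Lemma \ref{base} give $\|\cT0\|_\gamma\la a^{-1/4}$.
\end{proof}

\section{Exponentially accurate solutions}\label{s5}

Let $Z_0:=0$ and $Z_{j+1}:=\cT Z_j$.

\begin{lemma}\label{iter}
For every $M\ge1$ and all sufficiently large $\sigma$, the iterates $Z_j$ with $j\le M\sigma+1$ are admissible for $|s-\sigma|<\kappa\sigma/2$. On this disc,
\[
\|Z_{j+1}-Z_j\|_\gamma\le2^{-j/2}\qquad\text{for }\sigma/2\le j\le M\sigma .
\]
\end{lemma}

\begin{proof}
We start from the disc of radius $\kappa\sigma$. For $j\le\sigma^{1/4}$ we use Lemma \ref{lip} with $N=\gamma$ and $\omega=\sigma^{-1/2}=a^{-5/8}$. The Lipschitz constant is at most $\frac12$, so by induction the iterates are admissible and $\|Z_{j+1}-Z_j\|_\gamma\le2^{-j}a^{-0.24}$. These steps reduce the radius by $O(\sigma^{3/4})$.

For the remaining steps we take $\omega=4M/\kappa$, and $N\ge2n$ with $C\omega/N\le\frac14$. The map is now a $\frac12$-contraction for $\|\cdot\|_N$, so that
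\[
\|Z_{j+1}-Z_j\|_\gamma\le\sigma^N\|Z_{j+1}-Z_j\|_N\le\sigma^N2^{-j}.
\]
The sum of these terms over $j>\sigma^{1/4}$ is $o(a^{-1/5})$, so admissibility persists. These steps reduce the radius by at most $\kappa\sigma/4+1$.
\end{proof}

Choose a nondecreasing function $M(\sigma)\to\infty$ so slowly that Lemma \ref{iter} holds with $M=M(\sigma)$. Let $\bU_\sigma=(\varphi,p,J,q,u,w)$ be determined by $Z_j$ with $j=\lfloor M(\sigma)\sigma\rfloor$. We call a quantity \emph{negligible} if it is $O(e^{-M\sigma})$ for every $M$.

The iterates do not depend on $\sigma$. Hence $\bU_\sigma-\bU_{\sigma'}$ is negligible for $|\sigma-\sigma'|\le1$ and $|s-\sigma|\le10$. Moreover, $Z_j=\cT Z_{j-1}$ satisfies \eqref{C}, \eqref{X} and \eqref{trans} up to negligible errors, since all terms depend on $Z$ with Lipschitz constants $\sigma^{O(1)}$. So $\bU_\sigma$ solves \eqref{fo} up to negligible errors, and its jumps at $y_0$ are negligible.

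Lemma \ref{base} and admissibility give $|\varphi|\la a=\sigma^{4/5}$. Even in the cavity we therefore have
\begin{equation}\label{vlow}
v=\frac{e^\varphi}{KW\tau}\ge\tau^{-1/2}\qquad\text{for real $s$ and $\xi$.}
\end{equation}

\begin{lemma}\label{inner}
There are smooth radial triples $(u_\sigma,v_\sigma,w_\sigma)$ on the real set $\{|s-\sigma|\le2,\ y\le Y/2\}$ with the following properties. Each derivative is $e^{O(\sigma)}$. The defects, and the differences of two triples with $|\sigma-\sigma'|\le1$, are negligible together with all derivatives. The difference from the triple given by $\bU_\sigma$ is negligible, and for $y\ge Y/8$ so are all its derivatives.
\end{lemma}

\begin{proof}
Replace $\varphi'$ in \eqref{fo3} by $p-J+c$, and write \eqref{fo} as $\bU=\cP\bU$ by integrating from the centre. Here $\varphi(0)$ is kept, and $p,J,q$ are obtained from their divergences $S$ as $y^{1-n}\int_0^yz^{n-1}S\,dz$. We regard $\varphi,u,w$ as even and $p,J,q$ as odd in $\xi$. By the above, $\cP\bU_\sigma-\bU_\sigma$ is negligible.

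The operator $\cP$ gains one derivative in $\xi$. It loses one in $s$, which is harmless by Cauchy's estimate, and for $|y|\le3Y/4$ all constants are $\sigma^{O(1)}$. By induction, for fixed $k$ the function $\cP^{k+1}\bU_\sigma$ is bounded by $\sigma^{O(1)}$ in $C^k$. Its differences from $\cP^{k+2}\bU_\sigma$ and from $\cP^{k+1}\bU_{\sigma'}$ are negligible in $C^k$. Its difference from $\bU_\sigma$ is negligible, and holomorphic in the interior of $\Sigma$.

Now let $k=k(\sigma)$ tend to infinity sufficiently slowly. Approximate $\cP^{k+1}\bU_\sigma$ closely enough in $C^k$ by smooth functions of the same parity, and return to the variables $(x,t)$.
\end{proof}

\section{Continuation up to the blow-up time}\label{s6}

The solutions found so far live in the region $|x|\lesssim Y\sqrt{T-t}$, which shrinks to a point. We continue them from $y=Y/4$ to the time $T$. Let
\[
L_\sigma:=\tfrac14e^{-\sigma/2}Y(\sigma),\qquad|x|=L_\sigma z,\qquad t=T-e^{-\sigma}+e^{-\sigma}\tilde t,\qquad\tilde v:=e^{-\sigma}v,
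\]
so that $t=T$ corresponds to $\tilde t=1$. For a small $c_0=c_0(\kappa)>0$, the triple $(u,\tilde v,w)$ given by $\bU_\sigma$ is holomorphic on the polydisc $|z-1|\le2c_0$, $|\tilde t|\le2c_0$, and has negligible defects there. On this polydisc $|\Gamma|\asymp a^{1.55}$. By \eqref{adm} and \eqref{fo5},
\begin{equation}\label{poly}
|\tilde v|\asymp v_*:=a^{-0.7},\qquad|u|\asymp K,\qquad|u_z|\lesssim a^{1.34},\qquad|w|\lesssim1,\qquad|w_z|\lesssim v_* .
\end{equation}
Let $I:=\lfloor M_1(\sigma)\sigma\rfloor$. Here $M_1(\sigma)\le\log\sigma$ tends to infinity so slowly that the defects remain negligible after multiplication by $(64/c_0)^I$.

\begin{lemma}\label{taylor}
Let $\mathcal Q_\sigma$ be the Taylor polynomial of degree $I$ in $\tilde t$ of $(u,\tilde v,w)$. On $\{|z-1|\le c_0/4,\ |\tilde t|\le4\}$ the following hold.
\begin{enumerate}[a)]
\item The components of $\mathcal Q_\sigma$ differ from their values at $\tilde t=0$ by $o(K)$, $o(v_*)$ and $o(1)$, respectively.
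\item Its defects are negligible, and for $|\tilde t|\le c_0$ it differs negligibly from $(u,\tilde v,w)$.
\item If $|\sigma-\sigma'|$ is below a small constant, then $\mathcal Q_\sigma$ and $\mathcal Q_{\sigma'}$, written in the same variables, differ negligibly.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon:=16Y^{-2}\asymp a^{-1.45}$, and let $\dv$ refer to $z$. Up to negligible terms,
\begin{align*}
u_{\tilde t}&=\epsilon\dv(u_z-uw_z)+e^{-\sigma}f(u),\qquad
\tilde v_{\tilde t}=\epsilon\dv(\tilde v_z-\tilde vu_z)+e^{-2\sigma}g(e^\sigma\tilde v),\\
w_{\tilde t}&=d\epsilon\dv w_z-\tilde vw-e^{-\sigma}\big((\lambda u+\mu)w-r_0\big).
\end{align*}
We use the norms $\langle\phi\rangle_i:=\sup_{|z-1|<c_0}(1-|z-1|/c_0)^i|\phi(z)|$. They satisfy $\langle\phi\psi\rangle_{i+j}\le\langle\phi\rangle_i\langle\psi\rangle_j$ and, by Cauchy's estimate, $\langle\phi_z\rangle_{i+1}\lesssim(i+1)\langle\phi\rangle_i$. With $u_j,\tilde v_j,w_j$ denoting the Taylor coefficients, set
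\[
\mathsf U_i:=\sum_{j=1}^i64^j\langle u_j\rangle_{2j},\qquad
\mathsf V_i:=\sum_{j=1}^i64^j\langle\tilde v_j\rangle_{2j},\qquad
\mathsf W_i:=\sum_{j=1}^ij\,64^j\langle w_j\rangle_{2j}.
\]
We claim that for $i\le I$
\begin{equation}\label{ind}
\mathsf U_i\le a^{0.11},\qquad\mathsf V_i\le a^{-0.05}v_*,\qquad\mathsf W_i\le a^{0.005}v_* .
\end{equation}
This is trivial for $i=0$. Assume it for some $i<I$, and compare the coefficients of $\tilde t^j$ for $j\le i$. In the first two equations the cost $j+1$ of the divergence cancels the factor $j+1$ from the time derivative. The powers $u^\alpha$ and $\tilde v^\beta$ are estimated by their binomial series, which converge by \eqref{ind}. Using \eqref{poly} we obtain, up to exponentially small terms,
\begin{align*}
\mathsf W_{i+1}&\lesssim\epsilon I(v_*+\mathsf W_i)+(v_*+\mathsf V_i)(1+\mathsf W_i)\lesssim v_*,\\
\mathsf U_{i+1}&\lesssim\epsilon\big(a^{1.34}+I\mathsf U_i+(K+\mathsf U_i)(v_*+\mathsf W_i)\big)\lesssim a^{0.105},\\
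\mathsf V_{i+1}&\lesssim\epsilon\big(v_*+I\mathsf V_i+(v_*+\mathsf V_i)(a^{1.34}+I\mathsf U_i)\big)+v_*^2\la a^{-0.09}v_*,
\end{align*}
because $\epsilon I\la a^{-0.2}$. This proves \eqref{ind}, and hence a), even for $|z-1|\le c_0/2$ and $|\tilde t|\le16$.

The rescaled defects of $\mathcal Q_\sigma$ are thus holomorphic and of size $\sigma^{O(1)}$ for $|z-1|\le c_0/3$, $|\tilde t|\le12$. Their first $I$ Taylor coefficients are those of the original defects, and by the choice of $I$ these contribute negligibly for $|\tilde t|\le6$. The others contribute at most $\sigma^{O(1)}2^{-I}$, which is negligible too. The same bound holds for the Taylor remainder of $(u,\tilde v,w)$ when $|\tilde t|\le c_0$. This proves b).

For nearby $\sigma,\sigma'$, the difference of the polynomials is therefore negligible for $|\tilde t|\le c_0/2$, and it is $\sigma^{O(1)}$ for $|\tilde t|\le8$. Hadamard's three circles theorem gives c).
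\end{proof}

We call a function \emph{temperate} if each of its derivatives is $O((\tau+|x|^2)^{-C})$ for some $C$. We call it \emph{flat} if each derivative is $O((\tau+|x|^2)^M)$ for all $M$.

\begin{proposition}\label{glue}
For some $\delta>0$ there is a smooth temperate radial triple $(u,v,w)$ on $(\overline{B_\delta}\times[T-\delta,T])\setminus\{(0,T)\}$ with flat defects and the following properties:
\begin{gather}
1\le u\lesssim\log^2\tfrac1{|x|},\qquad1\le v\lesssim|x|^{-2}\log\tfrac1{|x|},\qquad w\to w_*\ \text{ as }(x,t)\to(0,T),\label{p1}\\
u(0,t)/K(s)\to1,\qquad\|v(\cdot,t)\|_{L^\infty(B_\delta)}\asymp\tau^{-1}s^{-1/5}\qquad\text{as }t\nearrow T,\label{p2}\\
u(x,T)\asymp\big|\log|x|\big|^{9/5},\qquad v(x,T)\asymp|x|^{-2}\big|\log|x|\big|^{3/5}.\label{p3}
\end{gather}
\end{proposition}

\begin{proof}
Let $\sigma$ run through an arithmetic progression with small step. Glue the triples of Lemma \ref{inner} by a partition of unity in $s$, and those of Lemma \ref{taylor} by a partition of unity in $|x|$. Join the two results by a cutoff in $y/Y$ that varies only close to $\frac14$.

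The cutoffs are temperate, and $-\log(\tau+|x|^2)=(1+o(1))\sigma$ on each patch. Overlapping patches differ negligibly with all derivatives; for the polynomials this follows from Cauchy's estimate. So the glued triple is temperate and its defects are flat.

On the inner patches we have $u=(1+o(1))K$, $w=w_*+o(1)$ and \eqref{vlow}. Moreover, $v\lesssim\Gamma/(K\tau)$, with comparability in the exterior. By \eqref{Gam}, $\max\Gamma\asymp a^2$ and $y^2\Gamma\lesssim a^3$. Also $a^2/K\asymp s^{-1/5}$, $a^3/K\asymp s^{3/5}$ and $s\lesssim\log\frac1{|x|}$. On the outer patches $\sigma\asymp\log\frac1{|x|}$, and Lemma \ref{taylor} a) gives $u\asymp K$, $w=w_*+o(1)$ and $v\asymp v_*e^\sigma\asymp\sigma^{3/5}|x|^{-2}$. This proves \eqref{p1}--\eqref{p3}.
\end{proof}

\section{Removing the defects -- Proof of Theorems \ref{theo1} and \ref{theo2}}\label{s7}

The cascade structure lets us pass a defect from the equation for $v$ to that for $u$, and from there to the supply. We first do this near the origin.

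\begin{lemma}\label{local}
After decreasing $\delta$, the triple in Proposition \ref{glue} can be chosen such that $\cE_u=\cE_v=0$.
\end{lemma}

\begin{proof}
For radial $S$ let $\mathcal I[S](\varrho):=\varrho^{1-n}\int_0^\varrho z^{n-1}S(z)\,dz$, where $\varrho=|x|$. Replacing $u$ by $u-\int_0^{|x|}\mathcal I[\cE_v]/v\,d\varrho$ makes $\cE_v$ vanish. With the new $u$ and the new $\cE_u$, replacing $w$ by $w-\int_0^{|x|}\mathcal I[\cE_u]/u\,d\varrho$ makes $\cE_u$ vanish and does not affect $\cE_v$. Both corrections are smooth and flat, since $u$ and $v$ are temperate and bounded below. So $\cE_w$ remains flat and \eqref{p1}--\eqref{p3} persist.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo1} and \ref{theo2}]
Let $w_*$ be small. The triple of Lemma \ref{local} solves the system near $(0,T)$, for $t<T$, with the supply $r_0+\cE_w$. Being flat, $\cE_w$ is smooth up to $(0,T)$, and we extend it smoothly to a full neighbourhood of this point.

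Multiply it by a cutoff which equals $1$ for $|x|,|t-T|\le2\delta_1$ and vanishes unless $|x|,|t-T|<3\delta_1$, and add $r_0$. This gives $r_1\in C^\infty(\bom\times\R)$. By flatness, $\|r_1-r_0\|_{C^k}\to0$ as $\delta_1\to0$. We fix $\delta_1$ small, with $\overline{B_{3\delta_1}}\subset\Omega$. From now on, $\cE_w$ is taken with $r_1$ in place of $r_0$.

\emph{Extension to $\Omega$.} Extend the values of $(u,v,w)$ at $t=T$ from $B_{2\delta_1}\setminus\{0\}$ to smooth positive functions on $\bom\setminus\{0\}$ which are constant near $\partial\Omega$. By \eqref{p1} and $n\ge3$, we can arrange that $u$ and $v$ have arbitrarily small integrals and that $w\le2w_*$.

The equations with supply $r_1$ determine from these values a formal power series in $t-T$. Its coefficients are constant near $\partial\Omega$, and in $B_{2\delta_1}\setminus\{0\}$ they are those of the local solution. By Borel's lemma the series is the Taylor series of a smooth triple on $(\bom\setminus B_{\delta_1})\times[T-1,T]$ which is spatially constant near $\partial\Omega$. We glue this triple to the local solution in $\delta_1<|x|<2\delta_1$.

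For $t$ near $T$ we obtain a triple $(u,v,w)$ on $\bom$ which has a positive lower bound and satisfies the boundary conditions. Each of its derivatives is $O(\tau^{-C})$ for some $C$. Its defects are \emph{rapidly small}, meaning that each derivative is $O(\tau^M)$ for all $M$, uniformly in $\bom$.

\emph{Correction in $\Omega$.} Take $\phi\in C_0^\infty(\Omega\setminus\{0\})$ with $\int_\Omega\phi=1$, and solve
\[
\frac{d\eta_1}{dt}=\int_\Omega\big(g(v+\eta_1\phi)-g(v)\big)-\int_\Omega\cE_v,\qquad\eta_1(T)=0 .
\]
By Gronwall's lemma $\eta_1$ is rapidly small. Replacing $v$ by $v+\eta_1\phi$ achieves $\int_\Omega\cE_v=0$. The problem
\[
\nabla\cdot(v\nabla\psi_1)=-\cE_v\ \text{ in }\Omega,\qquad\partial_\nu\psi_1=0\ \text{ on }\partial\Omega,\qquad\int_\Omega\psi_1=0
\]
is then solvable for each $t<T$. The energy estimate and elliptic regularity for $\Delta\psi_1=-(\cE_v+\nabla v\cdot\nabla\psi_1)/v$ lose only powers of $\tau$, also after differentiation in $t$. So $\psi_1$ is rapidly small, and replacing $u$ by $u+\psi_1$ gives $\cE_v=0$.

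Next solve
\[
|\Omega|\frac{d\eta_2}{dt}=\int_\Omega\big(f(u+\eta_2)-f(u)\big)-\int_\Omega\cE_u,\qquad\eta_2(T)=0 .
\]
By \eqref{p1}, $\int_\Omega u^{\alpha-1}$ is bounded, so the right-hand side is uniformly Lipschitz in $\eta_2$, and $\eta_2$ is rapidly small. Adding $\eta_2$ to $u$ preserves $\cE_v=0$ and achieves $\int_\Omega\cE_u=0$. Adding to $w$ the rapidly small solution of $\nabla\cdot(u\nabla\psi_2)=-\cE_u$ with $\partial_\nu\psi_2=0$ and zero mean then gives $\cE_u=0$.

\emph{Conclusion.} The remaining defect $\cE_w$ is rapidly small. Hence
\[
r:=r_1+\cE_w\quad\text{for }t<T,\qquad r:=r_1\quad\text{for }t\ge T
\]
is smooth, and $(u,v,w)$ is an exact solution with this supply. Take as initial time some $t_0<T$ close to $T$. Then $u,v,w,r$ are positive for $t\ge t_0$, and $r$ is as close to $r_0$ in $C^k$ as required. Moreover $w(\cdot,t_0)\le3w_*$. By \eqref{p1} and dominated convergence, the masses of $u$ and $v$ at $t_0$ are close to their small values at $T$.

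Rapidly small corrections do not affect \eqref{p1}--\eqref{p3}, nor the smoothness away from $(0,T)$. Shifting $t_0$ to $0$ and undoing the normalization of Section \ref{s2} proves both theorems.
\end{proof}

\end{document}
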